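\documentclass[12pt]{amsart}
\calclayout

\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bergman}{\mathcal{B}}
\newcommand{\Kern}{\mathcal{K}}
\newcommand{\Harm}{\mathcal{H}_{(2)}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\left\langle{#1}\right\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\title[A direct proof of Bergman stability]{A direct proof of Bergman stability for towers of coverings of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

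\begin{document}

\begin{abstract}
We give a short proof of the theorem of Yoo and Yum that Bergman kernels and normalized Hodge numbers converge along a tower of Galois coverings of a compact K\"ahler manifold.
We count small eigenvalues on the finite coverings and then identify the limit kernel by a cut-off argument, without using L\"uck's approximation theorem, the $L^2$ Hodge--de Rham theorem, or von Neumann algebras.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X$ be a complex manifold, and suppose that finite Galois coverings $X_j\to X$ form a tower which converges to an infinite Galois covering $\tX\to X$.
One calls the tower {\it Bergman stable} when the Bergman kernel of $\tX$ is the locally uniform limit of the lifted Bergman kernels of the $X_j$.
The study of this property goes back to Kazhdan \cite{Kazhdan83}.
For compact Riemann surfaces of genus at least two, it was established by Rhodes \cite{Rhodes93} when $\tX$ is the universal covering, and by Baik, Shokrieh and Wu \cite{BSW20} for arbitrary $\tX$.
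Yoo and Yum \cite{YY22} proved it in all dimensions for compact K\"ahler $X$.
Our aim is to give a simpler proof of their two main theorems.

\begin{mainthm}[Yoo--Yum; see Theorem \ref{thm: Bergman}] \label{thm A}
If $X$ is a compact K\"ahler manifold, then the tower $\{X_j\}$ is Bergman stable, and the kernels converge locally in the $C^\infty$-topology on $\tX\times\tX$.
\end{mainthm}

\begin{mainthm}[Yoo--Yum] \label{thm B}
In the same situation, let $\mathbf{G}_j$ be the deck group of $X_j\to X$. Then in every bidegree $(p,q)$ the normalized Hodge numbers tend to the $L^2$-Hodge number:
$$
\lim_{j\to\infty}\frac{h^{p,q}(X_j)}{|\mathbf{G}_j|}=h^{p,q}_{(2)}(\tX).
$$
\end{mainthm}

The known proof compares dimensions, in four steps.
\begin{itemize}
\item[(i)] L\"uck's approximation theorem \cite{Luck94,BSW20} shows that the normalized Betti numbers converge to the cellular $L^2$-Betti numbers.
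\item[(ii)] Dodziuk's $L^2$ Hodge--de Rham theorem \cite{Dodziuk77} and the invariance of the von Neumann dimension express these limits through harmonic forms on $\tX$.
\item[(iii)] Kazhdan's inequality, proved in every bidegree, then forces Theorem \ref{thm B}.
\item[(iv)] A comparison with the Bergman kernels of exhausting domains turns the case $(p,q)=(n,0)$ into Theorem \ref{thm A}.
\end{itemize}
This is the argument of \cite{YY22}; the reduction (iii)--(iv) also appears in Section 4 of Chen and Fu \cite{ChenFu16}.

We use none of these four steps. We work with the kernels themselves and prove the following Riemannian statement, from which Theorems \ref{thm A} and \ref{thm B} are read off by separating bidegrees.

\begin{mainthm} \label{thm C}
For a tower $\{X_j\}$ over a compact Riemannian manifold, the lifted Schwartz kernels of the harmonic projections of $X_j$ converge to that of $\tX$, locally in the $C^\infty$-topology on $\tX\times\tX$.
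\end{mainthm}

The proof has two steps. First, on a covering of degree $D$ the Laplacian has at most $CD/\log(1/\eps)$ eigenvalues in $(0,\eps]$.
Second, we cut off an $L^2$ harmonic form on $\tX$ and move it to $X_j$. There it is close to a sum of eigenforms with eigenvalues in $[0,\eps]$.
Those with positive eigenvalue are few, and the deck group spreads their total mass evenly over the sheets, so they contribute little on a fixed compact set.

The closest precursor of the second step is the theorem of Donnelly \cite{Donnelly96}, who obtained convergence by heat kernel methods when the $X_j$ have a uniform spectral gap. Here the eigenvalue count takes the place of that hypothesis.
We claim no novelty for the ideas behind the count.
It rests on L\"uck's observation \cite{Luck94} that the nonzero eigenvalues of an integer matrix have an integer product, and on interpolation by Whitney forms \cite{Whitney57,Dodziuk76}.
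Spectra were compared in this way by Dodziuk and Patodi \cite{DP76}; see \cite{Efremov91,GS91} for infinite coverings, and Mantuano \cite{Mantuano08} for a comparison that is uniform over compact manifolds of bounded geometry.
These two ingredients are what we keep from the proofs of (i) and (ii). We need them only on compact manifolds, and we prove the estimates that we use.

\vskip 0.5em
Section \ref{sec 2} fixes the notation and collects standard facts.
The small eigenvalues are counted in Section \ref{sec 3}, and Theorem \ref{thm C} is proved in Section \ref{sec 4}.
In Section \ref{sec 5}, we deduce Theorems \ref{thm A} and \ref{thm B}.

\section{Preliminaries} \label{sec 2}

In this section, we recall what we need about coverings, harmonic forms and Whitney forms.
Until Section \ref{sec 5}, $X$ is a compact connected Riemannian manifold of real dimension $m$ without boundary, and its coverings carry the lifted metric.
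Forms and cochains have complex coefficients, and we treat all degrees at once.
We write $\Delta=dd^*+d^*d$, and $\inner{\cdot,\cdot}$ and $\norm{\cdot}$ for the $L^2$ inner product and norm.

\subsection{Towers of coverings}

Let $\phi:\tX\to X$ be a Galois covering with deck group $\mathbf{G}$.
A {\it tower converging to} $\tX$ is a sequence $X_j=\tX/\Gamma_j$, where $\Gamma_1\supset\Gamma_2\supset\cdots$ are normal subgroups of finite index in $\mathbf{G}$ with trivial intersection.
Put $\mathbf{G}_j=\mathbf{G}/\Gamma_j$, and let $\tphi_j:\tX\to X_j$ be the projection.
A compact set meets only finitely many of its $\mathbf{G}$-translates. Hence
\begin{equation} \label{eq: injective}
\tphi_j \text{ is injective on any given compact subset of } \tX \text{ for all large } j.
\end{equation}
For large $j$ we may therefore regard a compactly supported form on $\tX$ as a form on $X_j$, extended by zero, and we denote it by the same letter.

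\subsection{Harmonic forms and Schwartz kernels}

Let $Y$ be a covering of $X$.
We use the interior elliptic estimate, combined with Sobolev's inequality, in the following form. If $L$ is a compact subset of an open set $U\subset Y$ and $r\ge0$ is an integer, then every smooth form $u$ on $U$ satisfies
\begin{equation} \label{eq: elliptic}
\norm{u}_{C^r(L)}^2\le C\left(\norm{u}_{L^2(U)}^2+\norm{\Delta^{m+r}u}_{L^2(U)}^2\right),
\end{equation}
where $C$ depends only on $r$, $L$ and the Riemannian manifold $U$.

Let $\Harm(Y)$ be the Hilbert space of $L^2$ forms $u$ with $\Delta u=0$, and let $\{u_\alpha\}$ be an orthonormal basis of it.
The orthogonal projection $\pi_Y$ onto $\Harm(Y)$ is the integral operator with {\it Schwartz kernel}
$$
\Kern_Y(x,y)=\sum_\alpha u_\alpha(x)\otimes\overline{u_\alpha(y)}.
$$

\begin{lem} \label{lem: compact}
The kernel $\Kern_Y$ is smooth, and every subsequence of $\{\tphi_j^*\Kern_{X_j}\}$ has a further subsequence which converges locally in the $C^\infty$-topology on $\tX\times\tX$.
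\end{lem}

\begin{proof}
By \eqref{eq: elliptic}, the components of $\nabla^ru(x)$, $x\in L$, are uniformly bounded linear functionals of $u\in\Harm(Y)$. That is, $\sum_\alpha|\nabla^ru_\alpha(x)|^2\le C$ on $L$.
The Cauchy--Schwarz inequality then bounds every derivative of $\Kern_Y$, and of its partial sums, on $L\times L$.
By \eqref{eq: injective}, a pair $L\subset U\Subset\tX$ gives the same bounds on $X_j$ for all large $j$.
Both claims follow from the Arzel\`a--Ascoli theorem.
\end{proof}

Since $Y$ is complete, there are smooth compactly supported functions $\chi_l:Y\to[0,1]$ with $|d\chi_l|\le1/l$, which equal $1$ on any given compact set for large $l$.
For $v\in\Harm(Y)$ we have
\begin{equation} \label{eq: cutoff}
\inner{\Delta(\chi_lv),\chi_lv}=\int_Y|d\chi_l|^2|v|^2\,dV\le\frac{\norm{v}^2}{l^2}.
\end{equation}
To see this, pair with $v$ the identity $\Delta(\chi^2v)-2\chi\Delta(\chi v)+\chi^2\Delta v=-2|d\chi|^2v$, which says that $\Delta$ has principal symbol $|\xi|^2$.

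\subsection{Whitney forms}

Let $Y$ be compact and smoothly triangulated.
Orient each simplex, and declare the simplices to be an orthonormal basis of the space of cochains. In this basis the coboundary $\delta$ is an integer matrix.
The {\it de Rham map} $R$ sends a smooth form $u$ to the cochain $\sigma\mapsto\int_\sigma u$.
The {\it Whitney map} $W$ sends cochains to piecewise smooth forms by
$$
W[p_0,\dots,p_k]=k!\sum_{i=0}^k(-1)^i\mu_i\,d\mu_0\wedge\cdots\wedge\widehat{d\mu_i}\wedge\cdots\wedge d\mu_k,
$$
where $\mu_i$ is the barycentric coordinate function of the vertex $p_i$.
Stokes' formula and direct computation give
\begin{equation} \label{eq: Whitney}
\delta R=Rd,\qquad dW=W\delta,\qquad RW=\mathrm{id},
\end{equation}
where $dW$ is taken in the sense of distributions (see \cite[Chapter IV]{Whitney57} or \cite{Dodziuk76}).

On an $m$-simplex $\sigma$, the form $WRu$ depends only on $u|_\sigma$.
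It equals $u$ if $u$ has constant coefficients in the affine coordinates of $\sigma$.
Indeed, such forms are spanned by $1=\sum_iW[p_i]$ and the forms $k!\,d\mu_1\wedge\cdots\wedge d\mu_k=W\delta[p_1,\dots,p_k]$, and $WRW=W$.

\section{Finite coverings of compact Riemannian manifolds} \label{sec 3}

In this section, we count small eigenvalues on a finite covering $Y\to X$, whose degree we denote by $\deg Y$.
Let $E_\eps(Y)$ be the span of the eigenforms of $\Delta$ with eigenvalues in $(0,\eps]$.
It is finite dimensional and is preserved by $d$ and $d^*$.
Triangulations of $X$ are lifted to $Y$, and all constants are independent of $Y$.

\begin{lem} \label{lem: interpolation}
There are a smooth triangulation of $X$ and a constant $A\ge1$ such that, for every $Y$, every $u\in E_1(Y)$ and every cochain $c$ on $Y$,
$$
\norm{u-WRu}\le\tfrac12\norm{u},\quad
\norm{Ru}\le A\norm{u},\quad
\norm{Wc}\le A\norm{c},\quad
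\norm{\delta c}\le A\norm{c}.
$$
\end{lem}

\begin{proof}
Start with a smooth triangulation $\mathcal{T}$ of $X$ in which each closed simplex lies in a coordinate ball, and let $\Sigma$ run over the $m$-simplices of its lift to $Y$.
The preimage of each ball is a disjoint union of isometric copies of it.
Apply \eqref{eq: elliptic} on these copies and add. Since $\norm{\Delta^{m+1}u}\le\norm{u}$, we get
\begin{equation} \label{eq: sum}
\sum_\Sigma\norm{u}_{C^1(\Sigma)}^2\le C\norm{u}^2.
\end{equation}

Order the vertices of $\mathcal{T}$, and use this order to identify each $m$-simplex with $S=\{1\ge t_1\ge\cdots\ge t_m\ge0\}$.
Cutting along the hyperplanes $t_a\in\frac1N\ZZ$ and $t_a-t_b\in\frac1N\ZZ$ gives the edgewise subdivision $\mathcal{T}_N$ of $\mathcal{T}$ (see \cite{Freudenthal42,EG00}).
Each $m$-simplex $\sigma\subset\Sigma$ of $\mathcal{T}_N$ is $\frac1NS$, up to a translation and a permutation of the coordinates.

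On $S$, every form $w$ satisfies $\sup|w-WRw|\le C\sup|w|$.
In each degree the two sides scale alike, so this holds on $\sigma$ with $C$ independent of $N$.
Take $w=u-u_0$, where $u_0$ has constant coefficients and agrees with $u$ at one point of $\sigma$.
As $WRu_0=u_0$, we obtain
$$
\sup_\sigma|u-WRu|\le\frac CN\norm{u}_{C^1(\Sigma)}.
$$
With \eqref{eq: sum}, this gives $\norm{u-WRu}\le\frac{C'}N\norm{u}$, where $C'$ is independent of $N$.
We fix $N\ge2C'$ and use $\mathcal{T}_N$.

The second inequality follows from \eqref{eq: sum}, since each $\Sigma$ now contains a fixed number of simplices.
The last two hold because each simplex meets a bounded number of others, and its Whitney form is uniformly bounded and supported in its star.
\end{proof}

\begin{prop} \label{prop: count}
There are constants $C>0$ and $\eps_0\in(0,1)$ such that, for every finite covering $Y\to X$ and $0<\eps\le\eps_0$,
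$$
\dim E_\eps(Y)\le\frac{C\deg Y}{\log(1/\eps)}.
$$
\end{prop}

\begin{proof}
Use the triangulation of Lemma \ref{lem: interpolation}, and put $\eps_0=(4A^4)^{-2}$ and $V=d^*E_\eps(Y)$.
An eigenform $u$ with eigenvalue $\lambda\in(0,\eps]$ equals $\lambda^{-1}(d^*du+dd^*u)$, which lies in $V+dV$.
Hence $\dim E_\eps(Y)\le2\dim V$.

For $u\in V$, let $R'u$ be the orthogonal projection of $Ru$ onto $(\Ker\delta)^\perp$.
The form $W(Ru-R'u)$ is closed by \eqref{eq: Whitney}, so it is orthogonal to the coexact form $u$. Thus
$$
\tfrac12\norm{u}^2\le|\inner{WRu,u}|=|\inner{WR'u,u}|\le A\norm{R'u}\norm{u}.
$$
In particular, $R'$ is injective on $V$. Since $du\in E_1(Y)$ and $\norm{du}^2\le\inner{\Delta u,u}\le\eps\norm{u}^2$, we also have
$$
\norm{\delta R'u}^2=\norm{R\,du}^2\le A^2\eps\norm{u}^2\le4A^4\eps\norm{R'u}^2\le\sqrt\eps\,\norm{R'u}^2.
$$
By the min-max principle on $(\Ker\delta)^\perp$, the matrix $\delta^*\delta$ has at least $\dim V$ eigenvalues in $(0,\sqrt\eps\,]$.

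This matrix has size $\nu\deg Y$, where $\nu$ is the number of simplices of $X$, and its eigenvalues lie in $[0,A^2]$.
The product of the nonzero ones is a positive integer, because up to sign it is a coefficient of the characteristic polynomial. Therefore
$$
1\le\eps^{(\dim V)/2}A^{2\nu\deg Y}.
$$
Taking logarithms proves the proposition.
\end{proof}

\section{Limits of the Schwartz kernels} \label{sec 4}

In this section, we return to the tower $\{X_j\}$ and prove Theorem \ref{thm C}.
We first use the deck groups to localize Proposition \ref{prop: count}.
Let $Q_{j,\eps}$ be the orthogonal projection onto $E_\eps(X_j)$.

\begin{lem} \label{lem: local}
Let $f$ be a smooth compactly supported form on $\tX$. There is a constant $C_f$ such that, for all large $j$ and $0<\eps\le\eps_0$,
$$
\norm{Q_{j,\eps}f}\le\frac{C_f}{\sqrt{\log(1/\eps)}}.
$$
\end{lem}

\begin{proof}
Let $\{e_\alpha\}$ be an orthonormal basis of $E_\eps(X_j)$.
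The function $\rho=\sum_\alpha|e_\alpha|^2$ does not depend on the basis, so it is $\mathbf{G}_j$-invariant.
Since $X_j\to X$ is Galois, $\rho$ descends to a function on $X$ with integral $\dim E_\eps(X_j)/|\mathbf{G}_j|$.
Let $M$ be the largest number of points of $\supp f$ in one fiber of $\phi$. Then
$$
\norm{Q_{j,\eps}f}^2=\sum_\alpha|\inner{f,e_\alpha}|^2
\le\norm{f}^2\int_{\supp f}\rho\,dV
\le M\norm{f}^2\,\frac{\dim E_\eps(X_j)}{|\mathbf{G}_j|},
$$
and Proposition \ref{prop: count} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C}]
By Lemma \ref{lem: compact}, it suffices to show that the limit $\Kern$ of any convergent subsequence of $\{\tphi_j^*\Kern_{X_j}\}$ is $\Kern_{\tX}$. Let $j$ run along such a subsequence.

Fix a smooth compactly supported form $f$ on $\tX$.
The harmonic forms $\tphi_j^*(\pi_{X_j}f)$ converge locally in the $C^\infty$-topology to
$$
u=\int_{\tX}\Kern(\cdot,y)f(y)\,dV(y).
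$$
By \eqref{eq: injective}, the $L^2$ norm of $u$ on each compact set is at most $\norm{f}$. Hence $u\in\Harm(\tX)$.
We claim that $f-u$ is orthogonal to every $v\in\Harm(\tX)$.

Fix $l$ and $0<\eps\le\eps_0$, and take $j$ so large that $\tphi_j$ is injective near $\supp f\cup\supp\chi_l$.
On $X_j$ we have $1-\pi_{X_j}=Q_{j,\eps}+Q'_{j,\eps}$, where $Q'_{j,\eps}$ is the spectral projection for the eigenvalues greater than $\eps$.
By \eqref{eq: cutoff},
$$
\eps\norm{Q'_{j,\eps}(\chi_lv)}^2\le\inner{\Delta(\chi_lv),\chi_lv}\le\frac{\norm{v}^2}{l^2}.
$$
Together with Lemma \ref{lem: local}, this gives
\begin{align*}
\left|\inner{f-\pi_{X_j}f,\chi_lv}\right|
&\le\left|\inner{Q_{j,\eps}f,\chi_lv}\right|+\left|\inner{f,Q'_{j,\eps}(\chi_lv)}\right|\\
&\le\frac{C_f\norm{v}}{\sqrt{\log(1/\eps)}}+\frac{\norm{f}\norm{v}}{l\sqrt\eps}.
\end{align*}
As $j\to\infty$, the left-hand side tends to $|\inner{f-u,\chi_lv}|$, computed on $\tX$.
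Now let $l\to\infty$, and then $\eps\to0$. We obtain $\inner{f-u,v}=0$, as claimed.

Thus $u=\pi_{\tX}f$. Since $f$ is arbitrary, $\Kern=\Kern_{\tX}$.
\end{proof}

\section{Limits of the Bergman kernels and the Hodge numbers} \label{sec 5}

In this section, $X$ is a compact K\"ahler manifold of complex dimension $n$, and $Y$ stands for $\tX$ or one of the $X_j$.
The Laplacian $\Delta=2\Delta_{\overline\partial}$ preserves bidegrees, so $\Harm(Y)$ is the orthogonal sum of the spaces $\Harm^{p,q}(Y)$ of $L^2$ harmonic $(p,q)$-forms.
Choosing an orthonormal basis adapted to this sum, we see that the kernel $\Kern_Y^{p,q}$ of the projection onto $\Harm^{p,q}(Y)$ is, at each pair of points, the $(p,q)$-block of $\Kern_Y$.
Theorem \ref{thm C} therefore gives
\begin{equation} \label{eq: pq}
\tphi_j^*\Kern_{X_j}^{p,q}\longrightarrow\Kern_{\tX}^{p,q}
\quad\text{locally in the $C^\infty$-topology on }\tX\times\tX.
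\end{equation}

The {\it Bergman kernel} of $Y$ is $\Bergman_Y(z,w)=\sum_\alpha s_\alpha(z)\wedge\overline{s_\alpha(w)}$, where $\{s_\alpha\}$ is an orthonormal basis of the space of $L^2$ holomorphic $n$-forms for the inner product $i^{n^2}2^{-n}\int_Ys\wedge\overline{s'}$.
Let $\Bergman_Y^*$ be its coefficient in local coordinates.
Where $\Bergman_Y^*(z,z)>0$, the {\it Bergman (pseudo-)metric} $ds_Y^2$ is the complex Hessian of $\log\Bergman_Y^*(z,z)$.

\begin{thm} \label{thm: Bergman}
The kernels $\tphi_j^*\Bergman_{X_j}$ converge to $\Bergman_{\tX}$ locally in the $C^\infty$-topology on $\tX\times\tX$.
If $\Bergman_{\tX}$ has no zero on the diagonal, then also $\tphi_j^*ds^2_{X_j}\to ds^2_{\tX}$ locally in the $C^\infty$-topology on $\tX$.
\end{thm}

\begin{proof}
On $(n,0)$-forms we have $\Delta=2\overline\partial^*\overline\partial$, so holomorphic $n$-forms are harmonic.
Conversely, if $v\in\Harm^{n,0}(Y)$, then \eqref{eq: cutoff} gives $\norm{\overline\partial(\chi_lv)}\to0$, so $v$ is holomorphic.
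The two inner products on $(n,0)$-forms agree up to a factor depending only on $n$.
Hence $\Bergman_Y$ is $\Kern_Y^{n,0}$ up to such a factor, and the first assertion is a case of \eqref{eq: pq}.
The second follows by taking logarithms on the diagonal and differentiating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
Let $F\subset\tX$ be a relatively compact measurable fundamental domain for $\mathbf{G}$.
By definition (see \cite{Atiyah76}),
$$
h^{p,q}_{(2)}(\tX)=\int_F\operatorname{tr}\Kern^{p,q}_{\tX}(x,x)\,dV.
$$
The function $\operatorname{tr}\Kern^{p,q}_{X_j}(x,x)$ is $\mathbf{G}_j$-invariant, and its integral over $X_j$ is $h^{p,q}(X_j)$.
Its lift to $\tX$ thus has integral $h^{p,q}(X_j)/|\mathbf{G}_j|$ over $F$.
By \eqref{eq: pq}, these lifts converge to $\operatorname{tr}\Kern^{p,q}_{\tX}(x,x)$ uniformly on $F$.
\end{proof}

\begin{rmk}
The inclusions $\Gamma_j\supset\Gamma_{j+1}$ were used only to obtain \eqref{eq: injective}.
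All three theorems therefore hold for any sequence of normal subgroups of finite index such that each nontrivial element of $\mathbf{G}$ lies in only finitely many $\Gamma_j$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Atiyah76}
M. F. Atiyah, {\it Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque {\bf 32--33} (1976), 43--72.

\bibitem{BSW20}
H. Baik, F. Shokrieh and C. Wu, {\it Limits of canonical forms on towers of Riemann surfaces}, J. Reine Angew. Math. {\bf 764} (2020), 287--304.

\bibitem{ChenFu16}
B.-Y. Chen and S. Fu, {\it Stability of the Bergman kernel on a tower of coverings}, J. Differential Geom. {\bf 104} (2016), 371--398; arXiv:1202.4371.

\bibitem{Dodziuk76}
J. Dodziuk, {\it Finite-difference approach to the Hodge theory of harmonic forms}, Amer. J. Math. {\bf 98} (1976), 79--104.

\bibitem{Dodziuk77}
J. Dodziuk, {\it De Rham--Hodge theory for $L^2$-cohomology of infinite coverings}, Topology {\bf 16} (1977), 157--165.

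\bibitem{DP76}
J. Dodziuk and V. K. Patodi, {\it Riemannian structures and triangulations of manifolds}, J. Indian Math. Soc. {\bf 40} (1976), 1--52.

\bibitem{Donnelly96}
H. Donnelly, {\it Elliptic operators and covers of Riemannian manifolds}, Math. Z. {\bf 223} (1996), 303--308.

\bibitem{EG00}
H. Edelsbrunner and D. R. Grayson, {\it Edgewise subdivision of a simplex}, Discrete Comput. Geom. {\bf 24} (2000), 707--719.

\bibitem{Efremov91}
A. V. Efremov, {\it Cell decompositions and the Novikov--Shubin invariants}, Russian Math. Surveys {\bf 46} (1991), 219--220.

\bibitem{Freudenthal42}
H. Freudenthal, {\it Simplizialzerlegungen von beschr\"ankter Flachheit}, Ann. of Math. (2) {\bf 43} (1942), 580--582.

\bibitem{GS91}
M. Gromov and M. A. Shubin, {\it Von Neumann spectra near zero}, Geom. Funct. Anal. {\bf 1} (1991), 375--404.

\bibitem{Kazhdan83}
D. Kazhdan, {\it On arithmetic varieties II}, Israel J. Math. {\bf 44} (1983), 139--159.

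\bibitem{Luck94}
W. L\"uck, {\it Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. {\bf 4} (1994), 455--481.

\bibitem{Mantuano08}
T. Mantuano, {\it Discretization of Riemannian manifolds applied to the Hodge Laplacian}, Amer. J. Math. {\bf 130} (2008), 1477--1508; arXiv:math/0609599.

\bibitem{Rhodes93}
J. A. Rhodes, {\it Sequences of metrics on compact Riemann surfaces}, Duke Math. J. {\bf 72} (1993), 725--738.

\bibitem{Whitney57}
H. Whitney, {\it Geometric Integration Theory}, Princeton University Press, Princeton, 1957.

\bibitem{YY22}
S. Yoo and J. Yum, {\it Limit of Bergman kernels on a tower of coverings of compact K\"ahler manifolds}, arXiv:2202.01638 (2022).

\end{thebibliography}

\end{document}
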